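\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{hyperref}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\epsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\mst}{\texttt{MST}}

\title{Unconditionally Optimal Spanners for General Graphs\\ in (Nearly) Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a weighted undirected graph $G$ with $n$ vertices and $m$ edges. The greedy spanner of $G$ meets the best possible worst-case bounds on sparsity and lightness for every stretch, but it is slow to compute. The known near-linear time constructions are optimal only if Erd\H{o}s' girth conjecture holds, and the light ones also lose a factor of $1+\eps$ in the stretch. We give faster constructions whose optimality rests on no conjecture. Write $\gamma(n,2k)$ for the maximum number of edges in an $n$-vertex graph of girth greater than $2k$.
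\begin{itemize}
\item A $(2k-1)$-spanner with $(1+o(1))\gamma(n,2k)$ edges can be constructed deterministically in time $\Ot(kn^2)$. This size is optimal, including the leading constant.
\item For every fixed real $t\ge 3$, a $t$-spanner whose sparsity and lightness are both within a constant factor of the worst-case optimum \emph{for the same stretch $t$} can be constructed deterministically in time $\Ot(n^2)$.
\item For fixed $\eps\in(0,1)$ and $k\ge 4/\eps$, a $(2k-1)(1+\eps)$-spanner with sparsity and lightness $O(\gamma(n,2k)/n)$ can be constructed in expected time $\Ot(m+n^{2-\eps/4})$.
\end{itemize}
For dense graphs and for general metric spaces, these running times are nearly linear in the input size. On such inputs, the previous bounds for stretch $2k-1$ were $O(kn^{2+1/k})$ for optimal sparsity and $\Ot(n^{3+1/k})$ for optimal lightness.
\end{abstract}

\tableofcontents

\section{Introduction}

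A \emph{$t$-spanner} of a weighted undirected graph $G=(V,E,w)$ is a spanning subgraph in which every distance is at most $t$ times the corresponding distance in $G$; the number $t$ is the \emph{stretch}. We write $n=|V|$ and $m=|E|$. Two costs of a spanner have been studied most. Its \emph{sparsity} is its number of edges divided by $n-1$. Its \emph{lightness} is its weight divided by the weight of a minimum spanning tree $\mst$ of $G$.

Let $\sigma(n,t)$ be the least number such that every connected weighted graph on at most $n$ vertices has a $t$-spanner with at most $\sigma(n,t)$ edges. Define $\lambda(n,t)$ in the same way for lightness. The central algorithmic goal in the area, as formulated by Le and Solomon~\cite{LS22}, is to attain these optimal tradeoffs quickly. They gave a nearly linear time construction of $(2k-1)(1+\eps)$-spanners with sparsity and lightness $O_\eps(n^{1/k})$. Two gaps separate this guarantee from the optimum.

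The first gap is that $n^{1/k}$ is the right bound only under Erd\H{o}s' girth conjecture~\cite{Erdos64}. Let $\gamma(n,2k)$ be the maximum number of edges in an $n$-vertex graph of girth greater than $2k$. Then $\sigma(n,2k-1)=\gamma(n,2k)=O(n^{1+1/k})$~\cite{ADDJS93}, and the conjecture says that this upper bound is tight. Among fixed values of $k$, it is known only for $k=1,2,3,5$. The best constructions of regular graphs of large girth, found in 2026 by Double Agent, reach four fifths of the girth allowed by the Moore bound (see~\cite{KR26}). So the fast spanner constructions may be polynomially denser than necessary.

The second gap is the factor $1+\eps$. Bodwin and Flics~\cite{BF24} showed that removing it changes the answer: $\lambda(n,3)=\Omega(n^{2/3})$, whereas stretch $3(1+\eps)$ admits lightness $O_\eps(\sqrt n)$. For general $k$ the order of $\lambda(n,2k-1)$ is unknown, even under the girth conjecture.

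We close both gaps in time $\Ot(n^2)$, where $\Ot$ hides factors polylogarithmic in $n$. Our algorithms do not need to know $\sigma$ or $\lambda$. We discuss sparsity first and lightness second; Table~\ref{tab} collects the bounds.

\paragraph{Sparse spanners.}
The greedy algorithm of Alth\"ofer et al.~\cite{ADDJS93} produces a $(2k-1)$-spanner of girth greater than $2k$, hence with at most $\gamma(n,2k)$ edges, in time $O(m(n^{1+1/k}+n\log n))$. Roditty and Zwick~\cite{RZ11} obtained the same size in time $O(kn^{2+1/k})$. Faster algorithms are known, among them those of Halperin and Zwick~\cite{HZ96} for unweighted graphs, Baswana and Sen~\cite{BS07}, Roditty, Thorup and Zwick~\cite{RTZ05}, and Le and Solomon~\cite{LS22}. Their size bounds come from growing clusters at rate $n^{1/k}$, and these bounds do not improve if the girth conjecture fails.

\begin{question}\label{q1}
Can a spanner of unconditionally optimal size be constructed in time nearly linear in the input size?
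\end{question}

The following theorem gives a positive answer for dense graphs.

\begin{theorem}\label{thm:1}
Given a connected weighted graph $G$, an integer $k\ge1$ and any $\eta>0$, one can deterministically construct in time $\Ot(k(m+n^2/\eta))$ a $(2k-1)$-spanner $H\cup R$ of $G$, where $H$ has girth greater than $2k$ and $|R|\le\eta|H|$. In particular, the spanner has at most $(1+\eta)\gamma(n,2k)$ edges.
\end{theorem}

The choice $\eta=1/\log n$ gives the optimal size up to a factor of $1+o(1)$. Since $H$ is a subgraph of $G$, the same holds within every graph family that is closed under taking subgraphs and allows arbitrary weights.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c|c|c}
\toprule
\bf Stretch & \bf Sparsity & \bf Lightness & \bf Construction time & \bf Ref.\\
\midrule
$2k-1$ & $O(n^{1/k})$ & --- & $O(m)$ & \cite{BS07,RTZ05}\\
$(2k-1)(1+\eps)$ & $O(n^{1/k})$ & $O(n^{1/k})$ & $O(m\alpha(m,n))$ & \cite{LS22}\\
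\midrule
$2k-1$ & optimal & --- & $O(n^{2+1/k})$ & \cite{RZ11}\\
$t$ & optimal & optimal & $O(mn^{1+1/k})$ & \cite{ADDJS93,FS20}\\
$(2k-1)(1+\eps)$ & $O(\gamma/n)$ & $O(\gamma/n)$ & $O(mn^{1+1/k})$ & \cite{LS23} with \cite{FS20}\\
\midrule
$2k-1$ & $(1+o(1))\cdot{}$optimal & --- & $\Ot(n^2)$ & Theorem~\ref{thm:1}\\
$t$ & $O(1)\cdot{}$optimal & $O(1)\cdot{}$optimal & $\Ot(n^2)$ & Theorem~\ref{thm:2}\\
$(2k-1)(1+\eps)$ & $O(\gamma/n)$ & $O(\gamma/n)$ & $\Ot(m+n^{2-\eps/4})$ & Theorem~\ref{thm:3}\\
\bottomrule
\end{tabular}
\caption{Spanners for weighted graphs, with $k$, $t$ and $\eps$ fixed. Here $\gamma=\gamma(n,2k)$ and $3\le 2k-1\le t<2k+1$. The optimality of the first two rows depends on the girth conjecture. The last row is randomized and needs $k\ge4/\eps$.}
\label{tab}
\end{table}

\paragraph{Light spanners.}
Chechik and Wulff-Nilsen~\cite{CW18} proved that stretch $(2k-1)(1+\eps)$ is compatible with lightness $O_\eps(n^{1/k})$. Alstrup et al.~\cite{ADFSW19} and Le and Solomon~\cite{LS22} obtained faster constructions. Later, Le and Solomon~\cite{LS23} proved the lightness bound $O(\gamma(n,2k)/(\eps n))$. All of these results relax the stretch. Without this relaxation, the only efficient published algorithm that we know to attain $\lambda(n,t)$ for every $t$ is the greedy algorithm; see Filtser and Solomon~\cite{FS20}.

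\begin{question}\label{q2}
Can optimal sparsity and optimal lightness be attained together, with no loss in stretch, in time nearly linear in the input size?
\end{question}

Our main result answers this question positively for dense graphs and every fixed stretch $t\ge3$, up to constant factors.

\begin{theorem}\label{thm:2}
Given a connected weighted graph $G$ and any real $t\ge3$, one can deterministically construct in time $\Ot(tn^2)$ a $t$-spanner of $G$ with $O(t\log t)\cdot\sigma(n,t)$ edges and lightness $O(t^3\log t)\cdot\lambda(n,t)$.
\end{theorem}

For fixed $t$, the running time is optimal for $n$-point metric spaces up to polylogarithmic factors. Indeed, if all distances equal $1$ except for one that is less than $1/t$, the spanner must contain that pair, and finding it takes $\Omega(n^2)$ distance queries.

For sparse graphs we do not reach nearly linear time, and Questions~\ref{q1} and~\ref{q2} remain open there. We can, however, go below quadratic time if the stretch is relaxed as in~\cite{LS22,LS23}.

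\begin{theorem}\label{thm:3}
Fix $\eps\in(0,1)$ and an integer $k\ge4/\eps$. Given a connected weighted graph $G$, one can construct a $(2k-1)(1+\eps)$-spanner of $G$ with sparsity and lightness $O(\gamma(n,2k)/n)$ in expected time $\Ot(m+n^{2-\eps/4})$. The hidden constants depend on $k$, and the guarantees on the output always hold.
\end{theorem}

\subsection{Technical Highlights}

Roditty and Zwick~\cite{RZ11} scan the edges by increasing weight, and keep $(u,v)$ if the current spanner $H$ has no $u$--$v$ path with at most $2k-1$ edges. They maintain a breadth-first search from each vertex. Each search may scan all of $H$, which accounts for the running time $O(kn^{2+1/k})$.

We confine the search from $u$ to the edges of $H$ that touch a ball of $k-1$ hops around $u$. The first hop may use any edge already tested at $u$, even a discarded one. This region contains every path that the test is looking for. We then give each search a budget of $\Ot(n)$ edges and abandon it when the budget runs out. An abandoned search has seen a fraction of at least $n/|H|$ of the edges of $H$, so a few \emph{hubs} lie within $k-1$ hops of all abandoned vertices. Connecting to the hubs repairs all the edges that we failed to test. The split between small balls and hubs is familiar from~\cite{TZ05}, and the repair is the last step of~\cite{BS07}. What matters here is that balls are measured by the \emph{edges of $H$} that they touch. This bounds the work, and it makes the cost of the repair proportional to $|H|$, whatever the value of $\gamma(n,2k)$ may be.

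For lightness, write $t=2k-1+\delta$. As in~\cite{CW18,LS22}, we group the edges into levels by weight and work with cluster graphs. At weight $W$ we use two clusterings at once: a fine one of radius about $\delta W$ and a coarse one of radius about $W$. We keep girth greater than $2k$ on the fine clusters and girth greater than $2k-2$ on the coarse clusters. Any graph with these two properties can be turned into a hard instance for light $t$-spanners, of the clustered form used in~\cite{BF24}. This lets us bound the weight of a level in terms of the unknown quantity $\lambda(n,t)$.

Summing over levels would lose a factor of $\log n$. To avoid this loss we show that, apart from a cheap set of edges, every kept edge joins two clusters around which balls grow by a factor of $n^{\Omega(1/k)}$. Such growth can happen at a given location on only $O(t\log t)$ levels. Telescoping ball sizes in this way is standard in metric embeddings~\cite{FRT04}. Here it takes the place of the potential function of~\cite{LS22}, and it allows the levels to be built independently.

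\section{Preliminaries}

Throughout, $G$ is simple and connected, its weights are positive, and $n\ge3$. Arithmetic operations and comparisons on weights take unit time. We write $M=w(\mst)$ and $B(x,\rho)=\{y\in V: d_G(x,y)\le\rho\}$, and we identify a subgraph with its edge set. Girth counts edges and ignores weights. In a multigraph, a loop is a cycle of length $1$ and two parallel edges form a cycle of length $2$. A subgraph $S$ is a $t$-spanner if and only if $d_S(u,v)\le t\,w(u,v)$ for every $(u,v)\in E$.

We use three standard facts about $\gamma$.

\begin{observation}\label{obs:gamma}
For every integer $k\ge1$:
\begin{enumerate}[noitemsep,label=(\arabic*)]
\item $\gamma(n,2k)\ge n^{1+1/(2k)}/12$.
\item $\gamma(n',2k)\le 2n'\gamma(n,2k)/n$ for $0\le n'\le n$.
\item $\sigma(n,t)\ge\gamma(n,2k)/2$ for $1\le t<2k+1$.
\end{enumerate}
\end{observation}
\begin{proof}
(1) Let $a=n^{1/(2k)}/2$ and pick each pair of vertices with probability $a/n$. In expectation there are at least $na/4$ edges and at most $\sum_{i=3}^{2k}a^i/(2i)\le n/24\le na/12$ cycles of length at most $2k$. Delete an edge from each such cycle.
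(2) For $n'\geq 1$, take $\lfloor n/n'\rfloor\ge n/(2n')$ disjoint copies of an extremal graph on $n'$ vertices.
(3) An extremal graph has a bipartite subgraph with at least half of its edges. Join the components of this subgraph by bridges and use unit weights. The girth is at least $2k+2$, so a $t$-spanner must keep every edge.
\end{proof}

The next lemma is the usual greedy hitting set bound: repeatedly choose an element that lies in the most sets not yet hit.

\begin{lemma}\label{lm:hit}
Given at most $n$ subsets of a set $U$, each of size at least $p\ge1$, one can deterministically find at most $2(|U|/p)\ln n$ elements that hit all of them. The running time is $\Ot(1)$ times the total size of the subsets.
\end{lemma}

We also use two published algorithms, the first in Section~\ref{sec:light} and the second in Section~\ref{sec:sub}.

\begin{theorem}[Cohen and Zwick~\cite{CZ01}]\label{thm:CZ}
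One can deterministically compute in time $\Ot(n^2)$ symmetric estimates $\tilde d(x,y)$ with $d_G(x,y)\le\tilde d(x,y)\le3d_G(x,y)$ for all $x,y\in V$.
\end{theorem}

\begin{theorem}[Eppstein, Har-Peled and Sidiropoulos~\cite{EHS15}]\label{thm:net}
For any $\rho>0$, one can compute in expected time $\Ot(m)$ a \emph{$\rho$-net} of $G$: a set of vertices at pairwise distance at least $\rho$, such that every vertex is within distance $\rho$ of the set.
\end{theorem}

\section{Optimally Sparse Spanners in \texorpdfstring{$\Ot(n^2)$}{Near-Quadratic} Time}\label{sec:sparse}

This section describes a data structure, the \emph{filter}, that underlies all three theorems. It has two integer parameters, $h\ge1$ and a \emph{budget} $\Lambda\ge1$.

The filter receives, one at a time, the $\mu$ edges of an unweighted multigraph on $N\le n$ nodes. It either \emph{passes} or \emph{rejects} each edge. If an edge passes, the caller may \emph{commit} it before the next edge arrives, but need not do so. Let $H$ be the set of edges committed so far. We say that an edge $e$ is \emph{$p$-served} by a set $A$ if the endpoints of $e$ are joined by a walk of at most $p$ edges of $A$, none of which arrived after $e$.

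\paragraph{The filter.}
Loops are rejected at once; they are $0$-served. For every other edge we choose one endpoint as its \emph{owner}. For a node $u$, define:
\begin{itemize}[noitemsep]
\item $Q_u$, the set of edges owned by $u$ that have arrived so far;
\item $Z_u$, the set of nodes within $h-1$ hops of $u$ in $H\cup Q_u$;
\item $H_u$, the set of edges of $H$ with an endpoint in $Z_u$.
\end{itemize}
These sets only grow. The node $u$ is \emph{frozen} once $|H_u|\ge\Lambda$. When an edge $e=(u,v)$ owned by $u$ arrives, we first add it to $Q_u$. If $u$ is now frozen, we reject $e$ and call it \emph{deferred}. Otherwise we reject $e$ if $H$ has a $u$--$v$ path of at most $2h-1$ edges, and we pass $e$ if it has none.

Thus $H$ always has girth greater than $2h$, and every rejected edge that is not deferred is $(2h-1)$-served by $H$. The next lemma shows that the test needs only $H_u$.

\begin{lemma}\label{lm:local}
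If $(u,v)\in Q_u$, then every $u$--$v$ path in $H$ with at most $2h-1$ edges is contained in $H_u$.
\end{lemma}
\begin{proof}
Let $u=x_0,\dots,x_p=v$ be such a path, and consider its edge $(x_i,x_{i+1})$. If $i\le h-1$, then $x_i\in Z_u$. If $i\ge h$, walk from $u$ along the edge $(u,v)$ and then backwards along the path. This reaches $x_{i+1}$ in $p-i\le h-1$ hops, so $x_{i+1}\in Z_u$.
\end{proof}

\begin{lemma}\label{lm:time}
The filter can be implemented deterministically in total time $\Ot(h(\mu+N\Lambda))$. When a node $u$ freezes, the implementation records $\Lambda$ distinct edges of $H$. For each of them it records an endpoint and, through parent pointers, a path of at most $h-1$ edges from $u$ to that endpoint in the current $H\cup Q_u$.
\end{lemma}
\begin{proof}
For each unfrozen $u$ we store a copy of $H_u$ and maintain two breadth-first searches from $u$ under edge insertions. The first runs in $H_u\cup Q_u$ to depth $h-1$. It determines $Z_u$, since a path of at most $h-1$ hops from $u$ has all its nodes in $Z_u$. The second runs in $H_u$ to depth $2h-1$, and by Lemma~\ref{lm:local} it answers the tests for $u$. In both searches we relax an edge when it is inserted and whenever the distance label of one of its endpoints decreases. Labels and adjacency lists are stored in balanced search trees.

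When a node $x$ enters $Z_u$, we copy the edges of $H$ at $x$ into $H_u$ one by one, and we add $u$ to a list kept at $x$. When an edge $(x,y)$ is committed, we scan the lists of $x$ and $y$. Frozen nodes are deleted from the lists, and for every other listed node $u$ we copy the edge into $H_u$.

As soon as $\Lambda$ distinct edges have been copied into $H_u$, we stop both searches of $u$ for good, even in the middle of an update. Every copied edge then has an endpoint whose label in the first search is at most $h-1$. Labels strictly decrease along parent pointers at all times, so the pointers give the required paths.

The searches of $u$ involve at most $\Lambda+|Q_u|$ edges, and each label changes at most $2h$ times. So they cost $\Ot(h(\Lambda+|Q_u|))$. Each edge of $H$ is offered to $H_u$ at most once from each endpoint, and $u$ enters $O(\Lambda+|Q_u|)$ lists. Hence the same bound covers the copying and the list operations. Summing over $u$ proves the lemma.
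\end{proof}

\paragraph{Repairing the deferred edges.}
After the last arrival we select a set $R$ of input edges so that $H\cup R$ serves the deferred edges. From now on $H$ is the final set of committed edges.

\begin{definition}\label{def:hub}
Let $D$ be a set of edges with owners. A \emph{$(\rho,\ell)$-hub assignment} for $D$ gives each owner $u$ a node $z(u)$, its \emph{hub}, and a walk $P_u$ from $u$ to $z(u)$ with at most $\rho$ edges of $H\cup R$, such that:
\begin{enumerate}[noitemsep,label=(\arabic*)]
\item there are at most $\ell$ distinct hubs;
\item no edge of $P_u$ arrived after any edge of $D$ owned by $u$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lm:hubs}
By adding at most $N$ edges to $R$, one obtains an $(h-1,\,4|H|\ln n/\Lambda)$-hub assignment for the deferred edges in time $\Ot(hN\Lambda)$.
\end{lemma}
\begin{proof}
Let $U$ be the set of $2|H|$ pairs consisting of an edge of $H$ and one of its endpoints. Lemma~\ref{lm:time} gives each frozen node a subset of $U$ of size $\Lambda$. By Lemma~\ref{lm:hit}, at most $4|H|\ln n/\Lambda$ pairs hit all these subsets. For a frozen node $u$, take a chosen pair in its subset. Let $z(u)$ be the endpoint in this pair and let $P_u$ be the recorded path.

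All edges of $Q_u$ are incident to $u$, so only the first edge of $P_u$ can lie outside $H$. We add that edge to $R$, if $P_u$ is nonempty. All edges of $P_u$ had arrived when $u$ froze, which gives condition~(2).
\end{proof}

\begin{lemma}\label{lm:finish}
Given a $(\rho,\ell)$-hub assignment for $D$, one can add at most $N\ell$ edges to $R$, in time $\Ot(\mu+N)$, so that every edge of $D$ is $(2\rho+1)$-served by $H\cup R$.
\end{lemma}
\begin{proof}
Write each edge of $D$ with its owner first. For every node $v$ and hub $z$, add to $R$ the earliest edge $(u,v)\in D$ with $z(u)=z$, if there is one.

Consider $e=(u',v)\in D$, and let $(u,v)$ be the edge added for $v$ and $z(u')$. Follow $P_{u'}$, then $P_u$ backwards, then $(u,v)$. This is a $u'$--$v$ walk with at most $2\rho+1$ edges. The edge $(u,v)$ did not arrive after $e$. By condition~(2), neither did any edge of $P_u$ or $P_{u'}$.
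\end{proof}

\begin{lemma}\label{lm:filter}
Let $\eta>0$ and $\Lambda=\lceil 8n\ln n/\eta\rceil$. Then $H$ has girth greater than $2h$, and one can find a set $R$ of at most $\eta|H|$ input edges such that every rejected edge is $(2h-1)$-served by $H\cup R$. The total time is $\Ot(h(\mu+n+n^2/\eta))$.
\end{lemma}
\begin{proof}
If no edge is deferred, take $R=\emptyset$. Otherwise apply Lemmas~\ref{lm:hubs} and~\ref{lm:finish}, and let $\ell\ge1$ be the number of hubs. Then $|R|\le N+N\ell\le2n\ell\le 8n|H|\ln n/\Lambda\le\eta|H|$. The time bound follows from Lemma~\ref{lm:time}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Feed the edges of $G$ in nondecreasing order of weight to the filter of Lemma~\ref{lm:filter} with $h=k$, and commit every edge that passes. Every $e\notin H$ is $(2k-1)$-served by $H\cup R$, and each edge of the serving walk has weight at most $w(e)$.
\end{proof}

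\section{Optimally Sparse and Light Spanners in \texorpdfstring{$\Ot(n^2)$}{Near-Quadratic} Time}\label{sec:light}

We now prove Theorem~\ref{thm:2}. Write $t=2k-1+\delta$ with an integer $k\ge2$ and $0\le\delta<2$. We abbreviate $\gamma=\gamma(n,2k)$ and $\lambda=\lambda(n,t)$. The next lemma is the only property of $\lambda$ that we need, apart from $\lambda\ge1$.

\begin{lemma}\label{lm:witness}
Let $F$ be a graph of girth greater than $2k$ on $f\le n$ vertices. Suppose that its vertices are partitioned into $c$ groups, and that contracting each group gives a multigraph of girth greater than $2k-2$. Then $|F|\le2(c+\delta f)\lambda$.
\end{lemma}
\begin{proof}
Keep only the edges across a maximum cut of the contracted multigraph; at least half of the edges remain. By treating each component of the remaining contracted graph separately, it suffices to prove $|F|\le(c+\delta f)\lambda$ when the contracted graph is connected and bipartite and $F$ has an edge.

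Fix $\zeta>\delta$. Give weight $1$ to the edges of $F$, and join the vertices of each group by a path of new edges of weight $\zeta$. The resulting graph $G'$ is connected, and its minimum spanning tree has weight at most $c+\zeta f$.

Consider a cycle of $G'$ through an edge $e\in F$. Its edges from $F$ form a closed trail in the contracted graph. Their number is therefore even and at least $2k$. If it equals $2k$, the cycle also contains a new edge, since $F$ has girth greater than $2k$. So the cycle without $e$ has weight at least $\min\{2k+1,\,2k-1+\zeta\}>t$. Hence every $t$-spanner of $G'$ contains all of $F$, and $\lambda\ge|F|/(c+\zeta f)$. Now let $\zeta$ tend to $\delta$.
\end{proof}

Set $\theta=n^{1/(4k)}$. Observation~\ref{obs:gamma}(1), and Lemma~\ref{lm:witness} applied to an extremal graph with singleton groups, give
\begin{equation}\label{eq:theta}
\theta^2\le12\gamma/n\le72\lambda. \qquad\text{Also,}\quad \ln n=4k\ln\theta\le4k\theta .
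\end{equation}

\subsection{The construction}

Let $I=\lceil2\log_2n\rceil$. For each \emph{level} $i\in\{0,\dots,I-1\}$, define
\[
W_i=\frac{M}{2^i},\qquad r_i=\frac{W_i}{16t^2},\qquad E_i=\{e\in E: W_i/2<w(e)\le W_i\}.
\]
Note that $r_i\le W_i/144$. Let $E_{\rm light}$ consist of the edges of weight at most $M/2^I\le M/n^2$, so that $w(E_{\rm light})\le M$. All edges outside these sets have weight greater than $M$.

\paragraph{Clusters.}
At level $i$ we partition $V$ into \emph{coarse} clusters, and each coarse cluster into \emph{fine} clusters. Every cluster contains a distinguished vertex, its \emph{center}. We require the following properties.
\begin{itemize}[noitemsep]
\item \textbf{(P1)} Each vertex is within distance $\delta r_i$ of its fine center and $8r_i$ of its coarse center.
\item \textbf{(P2)} Distinct fine centers are more than $\delta r_i/3$ apart. Distinct coarse centers are more than $2r_i$ apart.
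\item \textbf{(P3)} There are numbers $b(x)$ with $|B(x,r_i/3)|\le b(x)\le|B(x,r_i)|$, such that $b(x)\le b(o)$ whenever $x$ is a fine center in the coarse cluster with center $o$.
\end{itemize}
All distances here are in $G$. When $\delta=0$, the fine clusters are single vertices.

\begin{lemma}\label{lm:clusters}
Given the estimates of Theorem~\ref{thm:CZ}, clusters satisfying (P1)--(P3) can be constructed in time $O(n^2)$ per level.
\end{lemma}
\begin{proof}
Let $b(x)=|\{y:\tilde d(x,y)\le r_i\}|$. While some vertex $x$ is unassigned, make it a fine center and assign to it every unassigned $y$ with $\tilde d(x,y)\le\delta r_i$.

Next, while some fine cluster belongs to no coarse cluster, take the center $o$ of such a cluster with the largest value $b(o)$. Make $o$ a coarse center, and assign to it every remaining fine cluster whose center $x$ satisfies $\tilde d(o,x)\le6r_i$. The three properties follow from $d_G\le\tilde d\le3d_G$, from $\delta<2$, and from the order in which coarse centers are chosen.
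\end{proof}

\paragraph{Selecting the edges.}
At level $i$ we run two copies of the filter of Lemma~\ref{lm:filter}, both with $\eta=1$. The \emph{fine filter} has the fine clusters as its nodes and $h=k$. The \emph{coarse filter} has the coarse clusters as its nodes and $h=k-1$. We feed the edges of $E_i$ to both filters in nondecreasing order of weight. An edge is committed in both filters if both pass it, and in neither otherwise.

Let $H_i\subseteq E_i$ be the set of committed edges, and let $R_i\subseteq E_i$ be the union of the two repair sets. Then $|R_i|\le2|H_i|$.

We process $E_{\rm light}$ as in the proof of Theorem~\ref{thm:1}, with $\eta=1$. This gives a set $S_{\rm light}\subseteq E_{\rm light}$ of at most $2\gamma$ edges. The output is
\[
S=\mst\cup S_{\rm light}\cup\bigcup_{i=0}^{I-1}(H_i\cup R_i).
\]

\begin{lemma}\label{lm:stretch}
$S$ is a $t$-spanner of $G$.
\end{lemma}
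\begin{proof}
We prove $d_S(u,v)\le t\,w(e)$ for every edge $e=(u,v)$, by induction in order of weight. Edges of $E_{\rm light}$ are handled by $S_{\rm light}$, and edges heavier than $M$ are handled by $\mst$. So let $e\in E_i\setminus H_i$.

Suppose that $x$ and $y$ lie in the same cluster of level $i$. Then $d_G(x,y)\le16r_i<w(e)$, so a shortest $x$--$y$ path uses only edges lighter than $e$. By induction, $d_S(x,y)\le t\,d_G(x,y)$. Thus we can move within a fine cluster at cost at most $2t\delta r_i$ in $S$, and within a coarse cluster at cost at most $16tr_i$.

At least one filter rejected $e$. If the fine filter did, then the fine clusters of $u$ and $v$ are joined by a walk of at most $2k-1$ edges of $S$, each of weight at most $w(e)$. Since $2k\le2t$ and $w(e)>W_i/2$,
\[
d_S(u,v)\le(2k-1)w(e)+2k\cdot2t\delta r_i\le(2k-1)w(e)+\delta W_i/2\le t\,w(e).
\]
If the coarse filter rejected $e$, then in the same way, using $2k-2\le t$,
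\[
d_S(u,v)\le(2k-3)w(e)+(2k-2)\cdot16tr_i\le(2k-3)w(e)+W_i\le t\,w(e).\qedhere
\]
\end{proof}

\subsection{Counting the edges of all levels}\label{sec:count}

View $\mst$ as a union of line segments of total length $M$. For a vertex $x$ and $0\le\rho\le M$, let $T(x,\rho)$ be the set of points of this tree within tree distance $\rho$ of $x$. Its length is at least $\rho$, because it either contains a path of length $\rho$ or is the whole tree. If $d_G(x,x')>2\rho$, then $T(x,\rho)$ and $T(x',\rho)$ are disjoint. By (P2), the number $N_i$ of coarse clusters of level $i$ therefore satisfies
\begin{equation}\label{eq:Ni}
N_i\le M/r_i,\qquad\text{that is,}\qquad W_iN_i\le16t^2M.
\end{equation}

Call a coarse cluster with center $o$ \emph{small} if $|B(o,3W_i)|\ge\theta\,b(o)$, and \emph{large} otherwise.

\begin{lemma}\label{lm:large}
At most $\theta N_i$ edges of $H_i$ have an endpoint in a large cluster.
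\end{lemma}
\begin{proof}
On the coarse clusters, $H_i$ has no loops and no parallel edges. So it suffices to show that every coarse cluster $C$ has fewer than $\theta$ large neighbors. Let $o_1,\dots,o_p$ be the centers of these neighbors, with $b(o_1)$ the least of their values. A route through $C$ shows that $d_G(o_1,o_a)\le2W_i+32r_i$ for all $a$. The balls $B(o_a,r_i)$ are thus contained in $B(o_1,3W_i)$, and they are disjoint by (P2). By (P3),
\[
p\,b(o_1)\le\sum_{a=1}^p|B(o_a,r_i)|\le|B(o_1,3W_i)|<\theta\,b(o_1).\qedhere
\]
\end{proof}

Call a vertex $x$ \emph{expanding at level $i$} if $|B(x,3.5W_i)|\ge\theta\,|B(x,r_i/3)|$. If $x$ is the center $o$ of a small coarse cluster, or a fine center in that cluster, then $x$ is expanding. Indeed, (P1) and (P3) give
\begin{equation}\label{eq:exp}
|B(x,3.5W_i)|\ge|B(o,3W_i)|\ge\theta\,b(o)\ge\theta\,b(x)\ge\theta\,|B(x,r_i/3)|.
\end{equation}

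\begin{lemma}\label{lm:charge}
Let $s=\lceil\log_2(384t^2)\rceil$ and $\tau=4ks$. For each $i$, let $X_i$ be a set of vertices that are expanding at level $i$.
\begin{enumerate}[noitemsep,label=(\arabic*)]
\item $\sum_i|X_i|\le\tau n$.
\item If $0\le\beta\le1/12$ and the vertices of each $X_i$ are pairwise more than $2\beta r_i$ apart, then $\sum_i\beta r_i|X_i|\le\tau M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that a vertex $y$ is \emph{marked} at level $i$ if $|B(y,4W_i)|\ge\theta\,|B(y,r_i/6)|$. If $x$ is expanding and $d_G(x,y)\le r_i/6$, then $y$ is marked, since $B(y,r_i/6)\subseteq B(x,r_i/3)$ and $B(x,3.5W_i)\subseteq B(y,4W_i)$.

We claim that each vertex $y$ is marked on at most $\tau$ levels. The choice of $s$ gives $4W_{i'}\le r_i/6$ whenever $i'\ge i+s$. Suppose that $y$ is marked on $q$ levels that are congruent modulo $s$. Chaining their $q$ inequalities gives $n\ge\theta^q$, so $q\le4k$. This proves the claim. Since expanding vertices are marked, (1) follows.

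For (2), assign each point of the tree $\mst$ to a nearest vertex in tree distance, independently of $i$. Let $U_i$ be the set of points assigned to vertices marked at level $i$. By the claim, the lengths of the sets $U_i$ sum to at most $\tau M$.

Let $x\in X_i$. A point of $T(x,\beta r_i)$ is assigned to a vertex within distance $2\beta r_i\le r_i/6$ of $x$, and that vertex is marked. Hence $T(x,\beta r_i)\subseteq U_i$. These sets are disjoint for distinct $x\in X_i$, so $U_i$ has length at least $\beta r_i|X_i|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}

The stretch is at most $t$ by Lemma~\ref{lm:stretch}. There are $O(\log n)$ levels, so Theorem~\ref{thm:CZ} and Lemmas~\ref{lm:filter} and~\ref{lm:clusters} give running time $\Ot(tn^2)$.

Let $c_i$ be the number of small coarse clusters of level $i$, and let $f_i$ be the number of fine clusters inside them. Let $F_i\subseteq H_i$ consist of the edges with both endpoints in small coarse clusters. By Lemma~\ref{lm:large},
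\begin{equation}\label{eq:level}
|H_i\cup R_i|\le3|H_i|\le3\theta N_i+3|F_i|.
\end{equation}
The two filters ensure that $F_i$ has girth greater than $2k$ on the fine clusters and girth greater than $2k-2$ on the coarse clusters. Observation~\ref{obs:gamma}(2) and Lemma~\ref{lm:witness} therefore give
\begin{equation}\label{eq:Fi}
|F_i|\le2f_i\gamma/n\qquad\text{and}\qquad|F_i|\le2(c_i+\delta f_i)\lambda.
\end{equation}
By \eqref{eq:exp} and (P2), Lemma~\ref{lm:charge} applies to the $c_i$ coarse centers with $\beta=1/12$, and to the $f_i$ fine centers with $\beta=\delta/24$. Hence, with $\tau=O(t\log t)$,
\begin{equation}\label{eq:sum}
\sum_if_i\le\tau n\qquad\text{and}\qquad\sum_iW_i(c_i+\delta f_i)\le16t^2(12+24)\tau M.
\end{equation}
Finally, \eqref{eq:theta} gives $I\theta=O(t\theta^2)$, which is both $O(t\gamma/n)$ and $O(t\lambda)$.

\paragraph{Sparsity.} Combining \eqref{eq:level}--\eqref{eq:sum} with $N_i\le n$, we get
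\[
|S|\le n+2\gamma+3I\theta n+6\tau\gamma=O(t\log t)\cdot\gamma.
\]
By Observation~\ref{obs:gamma}(3), this is $O(t\log t)\cdot\sigma(n,t)$.

\paragraph{Lightness.} Combining \eqref{eq:level}--\eqref{eq:sum} with \eqref{eq:Ni}, we get
\[
w(S)\le2M+3\theta\sum_iW_iN_i+3\sum_iW_i|F_i|
\le 2M+48t^2I\theta M+O(t^2\tau)\lambda M=O(t^3\log t)\cdot\lambda M.
\]
This completes the proof.\hfill$\Box$

\section{A Subquadratic Time Algorithm}\label{sec:sub}

In this section we prove Theorem~\ref{thm:3}. A smaller budget makes the filter faster but leaves more hubs. We reduce their number by rounds of the Baswana--Sen clustering~\cite{BS07}, derandomized by hitting sets as in~\cite{RTZ05}. Each round adds $2$ to the stretch.

\begin{lemma}\label{lm:round}
Suppose that we are given a $(\rho,\ell)$-hub assignment for $D$ and an integer $K\ge1$. In time $\Ot(\mu+N)$, one can add at most $NK$ edges to $R$ and find a set $D'\subseteq D$, with new owners, such that:
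\begin{enumerate}[noitemsep,label=(\arabic*)]
\item every edge of $D\setminus D'$ is $(2\rho+1)$-served by $H\cup R$;
\item $D'$ has a $(\rho+1,\,2\ell\ln n/K)$-hub assignment.
\end{enumerate}
\end{lemma}
\begin{proof}
For each node $v$, scan in order of arrival the edges $(u,v)\in D$ owned by the other endpoint $u$. Add $(u,v)$ to $R$ if the hub $z(u)$ has not yet appeared in this scan. Stop as soon as $K$ distinct hubs have appeared. Every scanned edge is $(2\rho+1)$-served, exactly as in Lemma~\ref{lm:finish}. Put the unscanned edges in $D'$, with owner $v$.

Every new owner has seen $K$ hubs. By Lemma~\ref{lm:hit}, at most $2\ell\ln n/K$ hubs hit all these sets. Give $v$ a chosen hub that it has seen, and let $(u,v)$ be the edge added for that hub. The new walk of $v$ is $(v,u)$ followed by the old walk $P_u$. None of its edges arrived after $(u,v)$, which precedes all edges of $D'$ owned by $v$.
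\end{proof}

From now on $k$ and $\eps$ are fixed as in Theorem~\ref{thm:3}. Set
\[
j=\lceil\eps k/2\rceil,\qquad t=2k+2j,\qquad \Delta=\frac{n^{1/(2k)}}{\ln n}.
\]
Then $j\le k$. Since $\eps k\ge4$, we have $2j+1\le\eps k+3\le\eps(2k-1)$, so $t\le(2k-1)(1+\eps)$. We may assume $\Delta\ge1$. Otherwise $n$ is bounded in terms of $k$, and we output all edges of weight at most $M$.

\begin{lemma}\label{lm:fast}
Run the filter with $h=k$ and $\Lambda=\lceil2(2\ln n)^{j+1}n/\Delta^j\rceil$. One can find a set $R$ of $O(|H|+N\Delta)$ input edges such that every rejected edge is $(t-1)$-served by $H\cup R$. The total time is $\Ot(\mu+n^{2-\eps/4})$.
\end{lemma}
\begin{proof}
Let $K=\lceil\Delta+|H|/n\rceil$. Lemma~\ref{lm:hubs} gives a hub assignment with $\rho=k-1$ and at most
\[
\frac{4|H|\ln n}{\Lambda}\le\frac{|H|}{n}\Big(\frac{\Delta}{2\ln n}\Big)^j\le K\Big(\frac{K}{2\ln n}\Big)^j
\]
hubs. After $j$ applications of Lemma~\ref{lm:round}, at most $K$ hubs remain and $\rho=k-1+j$. Lemma~\ref{lm:finish} then serves the remaining edges. Every serving walk has at most $2k+2j-1=t-1$ edges, and $|R|\le N+(j+1)NK=O(|H|+N\Delta)$. The running time is $\Ot(\mu+n\Lambda)=\Ot(\mu+n^{2-j/(2k)})$, and $j/(2k)\ge\eps/4$.
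\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Define $\gamma$, $\theta$, $I$, $W_i$, $r_i$, $E_i$ and $E_{\rm light}$ by the formulas of Section~\ref{sec:light}, with the present $k$ and $t$. We now use only coarse clusters. At level $i$, compute a $3r_i$-net by Theorem~\ref{thm:net}, and assign each vertex to a nearest net point with one run of Dijkstra's algorithm. Run the filter of Lemma~\ref{lm:fast} on these clusters, feeding it $E_i$ in nondecreasing order of weight and committing every edge that passes. This gives $H_i$ and $R_i$. Run the same filter on $E_{\rm light}$, with the vertices of $G$ as nodes, to obtain $S_{\rm light}$. Define $S$ as before. The expected running time is $\Ot(m+n^{2-\eps/4})$.

The stretch is bounded by the induction of Lemma~\ref{lm:stretch}. Two vertices in one cluster are within distance $6r_i$, so a rejected edge $e=(u,v)\in E_i$ satisfies
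\[
d_S(u,v)\le(t-1)w(e)+t\cdot6tr_i=(t-1)w(e)+3W_i/8\le t\,w(e).
\]

For the analysis, set $b(x)=|B(x,r_i)|$; the algorithm does not compute these numbers. The statements about coarse clusters in (P1)--(P3) hold. Section~\ref{sec:count} uses no relation between $k$ and $t$, so its conclusions about coarse clusters hold as well. Let $c_i$ again count the small clusters. By Lemma~\ref{lm:charge}, $\sum_ic_i=O(n)$ and $\sum_iW_ic_i=O(M)$.

The set $H_i$ has girth greater than $2k$ on the clusters. Lemma~\ref{lm:large}, Observation~\ref{obs:gamma}(2) and Lemma~\ref{lm:fast} therefore give
\[
|H_i\cup R_i|=O\big((\theta+\Delta)N_i+c_i\gamma/n\big).
\]
Moreover, $I(\theta+\Delta)=O(n^{1/(2k)})=O(\gamma/n)$ by Observation~\ref{obs:gamma}(1). Summing over the levels, with $N_i\le n$ for the size and \eqref{eq:Ni} for the weight, gives $O(\gamma)$ edges of total weight $O(\gamma/n)\cdot M$. Finally, $\mst\cup S_{\rm light}$ has $O(\gamma+n\Delta)=O(\gamma)$ edges and weight at most $2M$.
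\end{proof}

\end{document}
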